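# Statistics of extremal intensities for non-Gaussian interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the largest Fourier intensity for interfaces with a uniformly convex, anharmonic action. The modes interact at arbitrary coupling strength. Nevertheless, the probability that all intensities stay below arbitrary mode-dependent thresholds equals the product formula for independent modes, up to an inverse power of the volume. The bound does not depend on the dimension or the dispersion. For three families of models with power-law dispersion we deduce the generalized Dedekind law, so far derived for Gaussian surfaces. We also prove the Fisher-Tippett-Gumbel law for hard modes, with cutoffs up to a finite fraction of the Brillouin zone. In high dimensions, contrary to an earlier claim, the Edwards-Wilkinson class has a limit law that is not of Gumbel type.

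## I. Introduction

Classical extreme value statistics (EVS) concerns independent, identically distributed (i.i.d.) variables. When their tail is exponential, the maximum obeys the Fisher-Tippett-Gumbel (FTG) law. The Fourier intensities of a fluctuating interface lie outside this setting, because their scales depend on the wave vector and, in general, they are dependent. Interest in their extremes arose from the FTG shape of the roughness distribution of $1/f$ noise [2,3].

Györgyi, Holdsworth, Portelli and Rácz [1] treated Gaussian surfaces with dispersion $|n|^\alpha$ in $d$ dimensions. There the modes are independent, and the largest scaled intensity among those with $|n|\ge R$ has the integrated probability distribution function (IPDF)

$$M_{\alpha,d}(z,R)={\prod_{n\in\mathbb Z^d,\ |n|\ge R}}'\left(1-e^{-|n|^\alpha z}\right).\tag{1}$$

The prime selects one vector from each pair $\pm n$. For $R=1$ this is their generalized Dedekind function. They reported FTG limits for (i) $\alpha\to0$, (ii) $d\to\infty$ and (iii) $R\to\infty$, and left the role of extremes in non-Gaussian systems open.

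Two lines of work bear on that question. In time series analysis, the maximum of the normalized periodogram is known to be of FTG type for i.i.d. and linear sequences [4], for nonlinear sequences with summable dependence [5], and for Hilbert-space-valued series [6]. For random fields there is a central limit theorem at individual frequencies [7]. The maximum theorems do not cover anharmonic interfaces in $d\ge2$, whose slopes have nonsummable correlations.

In statistical mechanics, macroscopic averages of convex gradient interfaces are known to become Gaussian [8–10]. Later work added quantitative estimates [11,12] and nonconvex potentials [13]. Such scaling limits describe long waves. They do not give the joint extreme tails of all the modes, which the hard-mode problem requires.

Our main result, Theorem 1, supplies these tails. It extends the product formula of Ref. [1] to a large class of interacting surfaces, on the whole Brillouin zone and with an explicit error. It leads to the Dedekind law (Theorem 3) and the hard-mode FTG law (Theorem 5) for anharmonic models. We also show that case (ii) of Ref. [1] needs correction for $\alpha\ge2$ (Theorem 4).

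We use the Helffer-Sjöstrand representation [14,8], the idea behind second-order Poincaré inequalities [15,16], and Gaussian comparison through a smoothed maximum [17]. The additional ingredient is a Schatten-norm estimate showing that the response to a plane wave stays spread over the substrate. It needs neither mixing nor elliptic regularity.

Section II defines the models and states the product formula. Section III treats power-law dispersion, Sec. IV the three limiting cases, and Sec. V concludes. The longer proofs are in Appendices B–D.

## II. Anharmonic surfaces

### A. The model

The substrate is $(\mathbb Z/L\mathbb Z)^d$, with $L\ge3$ odd and $N=L^d$ sites. Wave vectors are $k=2\pi n/L$ with $|n_i|<L/2$, added modulo $2\pi$. We write $f_k(x)=N^{-1/2}e^{ik\cdot x}$ and $\hat h(k)=\langle f_k,h\rangle$. The real height $h$ has zero spatial average and weight $e^{-S[h]}$, where

$$S[h]=\frac12\sum_{k\ne0}\omega(k)|\hat h(k)|^2+\sum_x\sum_{j=1}^mU_j\big((D_jh)(x)\big).\tag{2}$$

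The dispersion $\omega(k)=\omega(-k)>0$ is arbitrary. The $D_j$ are real translation-invariant operators of any range, with symbols $D_j(k)$. We assume that $U_j\in C^3$ and that, for some $0<\lambda\le1\le\Lambda$,

$$\sum_j|D_j(k)|^2\le\omega(k)\quad(k\neq0),\qquad \lambda\le1+U_j''\le\Lambda,\qquad|U_j'''|\le K.\tag{3}$$

There is no smallness condition. We set

$$\kappa=\frac K{\sqrt\lambda},\qquad\theta=\frac{\lambda}{2\lambda+12\kappa}.$$

The structure factor is $G(k)=\mathbb E|\hat h(k)|^2$. Its ratio to the Gaussian value, $s(k)=\omega(k)G(k)$, lies in $[1/\Lambda,1/\lambda]$ (Appendix B).

### B. Extreme value distributions

**Theorem 1.** *There is an absolute constant $C$ such that, for every model (2), (3) and all thresholds $t_k\in[0,\infty]$,*

$$\left|\,\mathbb P\Big(|\hat h(k)|^2\le t_k\ \text{for all }k\Big)-{\prod_k}'\left(1-e^{-t_k/G(k)}\right)\right|\le C\left(\frac\Lambda\lambda\right)^{1/3}N^{-\theta/12}\ln N.\tag{4}$$

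*Here $k$ runs over one vector from each pair $\pm k\neq0$.*

The proof is in Appendices B and C. The bound involves neither $d$, $m$, $\omega$ nor the $D_j$. Infinite thresholds remove modes, so (4) covers the maximum over any set of modes with any weights.

Convexity and translation invariance alone would not suffice. An action that is a sum of convex, nonquadratic functions of the individual $|\hat h(k)|$ has both properties, but its intensities are not exponential. It matters that the anharmonicity in (2) is a sum over sites.

We shall repeatedly use the following bound. For at most $N$ numbers $x_k\ge0$ and $\gamma\in\{1/2,1\}$,

$$\sum_kx_k^\gamma e^{-x_k}\prod_{l\ne k}(1-e^{-x_l})\le2(\ln N)^\gamma.\tag{5}$$

Indeed, the terms with $x_k\le\ln N$ contribute at most $(\ln N)^\gamma$ times the probability that exactly one of some independent events occurs. Each remaining term is at most $(\ln N)^\gamma/N$.

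### C. The structure factor

To use (4) we need the dependence of $G$ on $k$. Define $b(k)\in\mathbb C^m$ by $b_j(k)=D_j(k)/\sqrt{\omega(k)}$ and $b(0)=0$, and put

$$\nu(q)=\Big(N^{-1}\sum_p|b(p+q)-b(p)|^4\Big)^{1/4}.$$

**Proposition 2.** *There are $m\times m$ matrices $\Sigma(k)$, with $\|\Sigma(k)\|\le2\Lambda^2/\lambda$, such that*

$$\frac1{s(k)}=1+b(k)^*\Sigma(k)b(k),\qquad\|\Sigma(k+q)-\Sigma(k)\|\le\frac{10(\Lambda+\kappa)^2}{\lambda}\,\nu(q)^\theta.\tag{6}$$

Such self-energy representations are familiar from projection-operator methods and from homogenization, where finer regularity is known for particular operators [18]. Appendix D proves the finite-volume version needed here.

## III. Power-law dispersion

### A. Three families

Let $\Delta$ and $\nabla_j$ be the lattice Laplacian and differences, and let $V\in C^3$ satisfy $\lambda\le V''\le\Lambda$ and $|V'''|\le K$. We consider three families.

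* **Gradient models:** $S=\sum_{x,j}V\big(\nabla_j(-\Delta)^{(\alpha-2)/4}h\big)$, with $V$ even and $\alpha>0$. For $\alpha=2$ this is the anharmonic Edwards-Wilkinson surface $\sum V(\nabla_jh)$.
* **Curvature models:** $S=\sum_xV\big((-\Delta)^{\alpha/4}h\big)$, with $\alpha>0$. For $\alpha=4$ this is an anharmonic Mullins-Herring surface.
* **Long-range models:** $S=\frac12\langle h,(-\Delta)^{\alpha/2}h\rangle+\sum_{x,j}U(\nabla_jh)$, with $0<\alpha<2$ and $U\in C^3$ convex with bounded $U''$ and $U'''$.

All satisfy (3) with $\omega=\omega_0^{\alpha/2}$, where $\omega_0(k)=\sum_j4\sin^2(k_j/2)$. In the first two families $U_j(r)=V(r)-r^2/2$. In the third we take $D_j=c_0\nabla_j$ and $U_j(r)=U(r/c_0)$, with $c_0=(4d)^{(\alpha-2)/4}$. For $k\ne0$ the respective symbols $b_j(k)$ are

$$(e^{ik_j}-1)\,\omega_0^{-1/2},\qquad1,\qquad c_0(e^{ik_j}-1)\,\omega_0^{-\alpha/4}.$$

In the rest of the main text, constants may depend on $d$, $\alpha$ and the potential, but not on $L$ or $R$.

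In each family $|b(p+q)-b(p)|\le C\min(1,|q|/|p|)$ for $p\neq0$. Hence, for $q\neq0$,

$$\nu(q)^4\le N^{-1}+CN^{-1}\sum_{p\ne0}(|q|/|p|)^{1/2}\le C|q|^{1/2}.$$

By (6), $\Sigma$ is therefore Hölder continuous with exponent $\theta/8$, uniformly in $L$.

In the first two families $|b(k)|=1$ and $\Sigma(0)$ is a scalar. For curvature models this holds because $m=1$, and for gradient models by cubic symmetry (Appendix D). In the third family $|b(k)|^2\le C|k|^{2-\alpha}$. Thus in all cases, for some $\eta\in(0,1]$,

$$1/s(k)=\sigma_L+O(|k|^\eta).\tag{7}$$

Here $\sigma_L=1/s(2\pi/L,0,\dots,0)\in[\lambda,\Lambda]$ is the stiffness measured on the softest mode.

Define the scaled intensities and their rates by

$$I_n=\sigma_L(2\pi/L)^\alpha|\hat h(k)|^2,\qquad\rho_n=\frac1{\mathbb EI_n}=\frac{(L/2\pi)^\alpha\,\omega(k)}{\sigma_Ls(k)}.$$

This is the scaling of Ref. [1], with surface tension $\sigma_0=(2\pi)^\alpha\sigma_L$. Equations (6) and (7) give

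$$c|n|^\alpha\le\rho_n\le C|n|^\alpha,\qquad\rho_n=|n|^\alpha\big[1+O\big((|n|/L)^\eta\big)\big],\tag{8}$$

$$|\rho_{n'}/\rho_n-1|\le C\big(|n'-n|/|n|\big)^\eta\qquad\text{for }|n'-n|\le|n|/2.\tag{9}$$

Distances between wave vectors are measured periodically.

### B. Extremal intensities

Let $Z_R=\max_{|n|\ge R}I_n$.

**Theorem 3.** *For each model of Sec. III A and each $\epsilon\in(0,1)$ there are $C,\delta>0$ such that*

$$\sup_{z>0}\big|\mathbb P(Z_R\le z)-M_{\alpha,d}(z,R)\big|\le CL^{-\delta}\qquad\text{for all }1\le R\le L^{1-\epsilon}.\tag{10}$$

For $R=1$, the largest intensity thus obeys the generalized Dedekind law, and the anharmonicity enters only through $\sigma_L$.

*Proof.* By Theorem 1 we may replace $I_n$ by $E_n/\rho_n$, where the $E_n$ are independent unit exponentials. Equation (1) describes the maximum of $E_n/|n|^\alpha$. Put $R_1=RL^{\epsilon/2}$ and $z_0=R^{-\alpha}L^{-\alpha\epsilon/4}$.

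For either set of rates, the probability that some mode with $|n|>R_1$ exceeds $z_0$ is at most

$$\sum_{|n|>R_1}\exp\big[-c(|n|/R_1)^\alpha L^{\alpha\epsilon/4}\big],$$

which is smaller than any inverse power of $L$. The single mode $(\lceil R\rceil,0,\dots,0)$ exceeds $z_0$ with probability $1-O(L^{-\alpha\epsilon/4})$. We may therefore discard the modes beyond $R_1$ in both maxima.

On the remaining modes the two sets of rates agree up to a factor $1+O(L^{-\eta\epsilon/2})$, by (8). By (5) with $\gamma=1$, the derivative of either IPDF with respect to $\ln z$ is at most $2\ln N$. This proves (10). ∎

### C. The quartic crystal

The potential $V(r)=r^2/2+gr^4$ violates the upper bounds in (3). Nevertheless, *for the gradient model with this potential and any $g>0$, Eqs. (4) and (10) hold with right-hand side $Ce^{-c\sqrt{\ln L}}$.*

To see this, put $r_0=\sqrt{20\ln N}$. Modify $U=gr^4$ for $|r|>r_0$, keeping it even, by letting $U'''$ fall linearly to zero over a unit interval and vanish beyond it. The modified model has $\lambda=1$, $\Lambda=O(\ln N)$ and $K=O(\sqrt{\ln N})$. Hence $\theta\ge c/\sqrt{\ln N}$.

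In the variables of Appendix B, both actions have Hessian at least 1. Under both measures, centered linear functionals of norm at most 1 therefore have tails bounded by $2e^{-r^2/2}$ [19]. So all the $|D_jh|$ are below $r_0$, except with probability $2dN^{-9}$, and the two measures agree when conditioned on this event.

It follows that their total variation distance is $O(N^{-9})$. By Cauchy-Schwarz, their functions $s(k)$ differ by $O(N^{-4})$. Both obey $1\le1/s(k)\le1+12g$, by (B2) below. Together with (5), this transfers (4) to the quartic model with the stated error.

Finally, (6) gives $|1/s(k)-\sigma_L|\le C(\ln N)^2|k|^{\theta/8}+O(N^{-4})$. This is $O(e^{-c\sqrt{\ln L}})$ for $|n|\le L^{1-\epsilon/2}$, and the proof of Theorem 3 goes through.

## IV. FTG limiting cases

### A. Case (i): White noise limit

Take $t_k=G(k)\,[y+\ln\frac{N-1}2]$ in (4). For any sequence of models with fixed $\lambda,\Lambda,K$ and $N\to\infty$,

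$$\mathbb P\Big(\max_{k\neq0}\frac{|\hat h(k)|^2}{G(k)}\le\ln\frac{N-1}2+y\Big)\to e^{-e^{-y}}.\tag{11}$$

The whitened spectrum is thus always of FTG type, whatever the correlations of the surface. If instead $\alpha\to0$ is taken after $L\to\infty$, Theorem 3 reduces the problem to the Gaussian one of Ref. [1].

### B. Case (ii): High dimensions

By Theorem 3, taking $L\to\infty$ first leaves us with $M_{\alpha,d}(z,1)$. Reference [1] replaces the lattice sum in $\ln M$ by an integral. It obtains FTG for all $\alpha$, with $z\propto d^{1-\alpha/2}$. This cannot hold for $\alpha\ge2$, since the $d$ modes with $|n|=1$ alone reach $z\approx\ln d$. The correct limits are as follows.

**Theorem 4.** *Let $d\to\infty$ with $\alpha=\alpha_d\ge2$ and $(\alpha-2)\ln d\to\zeta\in[0,\infty]$. Then*

$$M_{\alpha,d}(\ln d+y,1)\to\exp\Big[-\frac12\sum_{j\ge1}\frac{(2e^{-y})^j}{j!\,j^{\zeta j/2}}\Big],\tag{12}$$

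*where only $j=1$ is kept if $\zeta=\infty$. The limit is FTG if and only if $\zeta=\infty$. In particular, for the Edwards-Wilkinson class,*

$$M_{2,d}(\ln d+y,1)\to\exp\Big[-\tfrac12\big(e^{2e^{-y}}-1\big)\Big].\tag{13}$$

*Proof.* Put $z=\ln d+y$, and let $r_d(j)$ count the lattice points with $|n|^2=j$. Since $e^{-z}\to0$,

$$-\ln M=\frac{1+o(1)}2\sum_{j\ge1}r_d(j)e^{-j^{\alpha/2}z}.$$

For fixed $j$, the vectors with $j$ entries $\pm1$ dominate, so $r_d(j)\sim(2d)^j/j!$. Also $(j^{\alpha/2}-j)z\to(\zeta/2)j\ln j$ for $j\ge2$. This gives (12) term by term.

Each term is bounded by its value at $\alpha=2$. Those values sum to $(\sum_{l\in\mathbb Z}e^{-l^2z})^d-1\to e^{2e^{-y}}-1$, which is also the sum of their limits. The generalized dominated convergence theorem therefore applies.

For finite $\zeta$, the function $\ln(-\ln M)$ of the limit is strictly convex in $y$, so the law is not FTG. ∎

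These laws are supported on the whole line, so they are not of Fréchet or Weibull type either. They arise because infinitely many shells, with different decay rates, compete for the maximum.

### C. Case (iii): Hard modes

Let $\rho_*=\min_{|n|\ge R}\rho_n$, and define $z_L$ by $\sum'_{|n|\ge R}e^{-\rho_nz_L}=1$.

**Theorem 5.** *For each model of Sec. III A and any cutoffs $R=R_L\to\infty$ with $R\le L/4$,*

$$\mathbb P(Z_R\le z_L+y/\rho_*)\to e^{-e^{-y}},\qquad\rho_*z_L\sim d\ln R.\tag{14}$$

*Proof.* Put $r_n=\rho_n/\rho_*\ge1$ and $X=\rho_*z_L$. By (8), $\sum'e^{-r_n}\le CR^d$, and the minimizing vector $n_*$ has length of order $R$.

Fix $\epsilon>0$. By (9), $r_n\le1+\epsilon$ in a ball of radius $c_\epsilon R$ around $n_*$. Either this whole ball lies in $|n|\ge R$, or it lies inside the zone and its outward half does. So at least $c'_\epsilon R^d$ admissible modes have $r_n\le1+\epsilon$. For large $R$ this forces $X\ge1$ and

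$$c'_\epsilon R^de^{-(1+\epsilon)X}\le1\le CR^de^{-(X-1)}.$$

Since $\epsilon$ is arbitrary, $X\sim d\ln R$. Consequently, for fixed $y$,

$${\sum_{r_n>1+\epsilon}}'e^{-r_n(X+y)}\le CR^de^{-(1+\epsilon)(X+y-1)}\to0.$$

The other modes carry total weight $1-o(1)$ at $y=0$. A shift by $y$ multiplies each of their terms by a factor between $e^{-y}$ and $e^{-(1+\epsilon)y}$. Letting $\epsilon\to0$ gives $\sum'e^{-r_n(X+y)}\to e^{-y}$. The individual terms tend to zero uniformly, so the product in (4) tends to $e^{-e^{-y}}$. ∎

The proof provides the explanation sought in Ref. [1]: the maximum is selected from a diverging number of modes whose rates agree up to a factor $1+o(1)$. When $R$ is proportional to $L$, the rates feel both the lattice and the anharmonicity, so (1) need not apply, but (14) still does.

### D. Scales of singularity

The table collects the location and width of the maximum in each limit.

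| Case | Location | Width | Limit law |
|---|---|---|---|
| (i) whitened spectrum | $\ln N$ | $1$ | FTG |
| (ii) $d\to\infty$, $\alpha=2$ | $\ln d$ | $1$ | Eq. (13) |
| (ii) $d\to\infty$, fixed $\alpha>2$ | $\ln d$ | $1$ | FTG |
| (iii) $1\ll R\le L/4$ | $R^{-\alpha}\ln R$ | $R^{-\alpha}$ | FTG |

## V. Conclusion

For uniformly convex interfaces of the form (2), the EVS of the intensities is determined by the structure factor alone. The generalized Dedekind law and the hard-mode FTG law are therefore universal within the families studied, at any strength of the anharmonicity. The high-dimensional limit depends on the discreteness of the wave vectors, and at $\alpha=2$ it is not FTG.

We do not claim that the exponent in (4) is optimal. We have not treated nonconvex actions, other boundary conditions, or the limit $d\to\infty$ for $\alpha<2$.

## Appendix A: Abbreviations

EVS: extreme value statistics. FTG: Fisher-Tippett-Gumbel. i.i.d.: independent, identically distributed. IPDF: integrated probability distribution function.

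## Appendix B: Response to a plane wave

### 1. Langevin representation

Define $\psi\in\mathbb R^N$ by $\hat\psi(k)=\sqrt{\omega(k)}\,\hat h(k)$, adding an independent standard Gaussian as $\hat\psi(0)$. By translation invariance $\mathbb E\psi=0$, and the covariance $\mathcal C$ satisfies $\mathcal Cf_k=s(k)f_k$, with $s(0)=1$.

For $v\in\mathbb C^m$ let $e_{k,v}(x,j)=v_jf_k(x)$, and define the real operator $B$ by $Bf_k=e_{k,b(k)}$. Then $\|B\|\le1$, and the action and its Hessian are

$$H(\psi)=\tfrac12|\psi|^2+\sum_{x,j}U_j\big((B\psi)(x,j)\big),\qquad A=1+B^*aB.$$

Here $a$ is diagonal with entries $U_j''$. By (3), $\|a\|\le\Lambda$ and $\lambda\le A\le\Lambda$.

Let $\psi_t$, $t\in\mathbb R$, be the stationary solution of $d\psi_t=-\nabla H(\psi_t)\,dt+\sqrt2\,dW_t$. By uniform convexity it is a functional of the noise. Write $A_t$ and $a_t$ for the values along this path. The response matrix solves $\partial_tJ(t,t')=-A_tJ(t,t')$ with $J(t',t')=1$, so $\|J(t,t')\|\le e^{-\lambda(t-t')}$.

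The semigroup $P_t$ of the process satisfies $\mathrm{Cov}(F,F')=\int_0^\infty\mathbb E[\nabla F\cdot\nabla P_tF']\,dt$. Taking $F'$ linear gives the Helffer-Sjöstrand formula, for $C^1$ functions $F$ with bounded gradient:

$$\mathbb E[\psi_0F(\psi_0)]=\mathbb E[\tau\nabla F(\psi_0)],\qquad\tau=\int_0^\infty J(t,0)\,dt.\tag{B1}$$

In particular $\mathbb E\tau=\mathcal C$, and so $s(k)\le1/\lambda$. Integration by parts gives $\mathbb E[\psi\,\nabla H^T]=1$ and $\mathbb E[\nabla H\,\nabla H^T]=\mathbb EA$. By Cauchy-Schwarz,

$$1/s(k)\le\mathbb E\langle f_k,Af_k\rangle\le\Lambda.\tag{B2}$$

### 2. The Schatten-norm estimate

Let $Q=1-\mathbb E$, and let $\mathcal D$ be the Malliavin derivative with respect to the noise [20]. For a random vector $\xi$, we view $\mathcal D\xi$ as an operator acting on noise perturbations. In particular, $\mathcal D\psi_t$ maps $\varphi$ to $\sqrt2\int_{-\infty}^tJ(t,t')\varphi(t')\,dt'$, so its operator norm is at most $\lambda^{-1/2}$.

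For random vectors and operators put

$$\|\xi\|_p=\Big(\mathbb E\sum_i|\xi_i|^p\Big)^{1/p},\qquad[X]_p=\big(\mathbb E\,\mathrm{Tr}\,(XX^*)^{p/2}\big)^{1/p}.$$

For real $F$ and even $p$, Proposition 3.1 of Ref. [16] states that $\mathbb E|QF|^p\le(p-1)^{p/2}\,\mathbb E|\mathcal DF|^p$. We apply this to the real and imaginary parts of each $\xi_i$. With $X=\mathcal D\xi$, Jensen's inequality gives

$$|\mathcal D\xi_i|^p=\big((XX^*)_{ii}\big)^{p/2}\le\big((XX^*)^{p/2}\big)_{ii}.$$

Summing over $i$, we obtain, **in every orthonormal basis**,

$$\|Q\xi\|_p\le6\,[\mathcal D\xi]_p\quad(p=4,8),\qquad\|Q\xi\|_2\le[\mathcal D\xi]_2.\tag{B3}$$

Unless stated otherwise we use the site basis. The chain rule gives

$$\mathcal D(a_t\xi)=a_t\mathcal D\xi+\mathrm{diag}(U'''\xi)\,B\,\mathcal D\psi_t.\tag{B4}$$

The Schatten norm of a diagonal matrix is the $\ell^p$ norm of its entries. The last term of (B4) therefore has norm $[\,\cdot\,]_p\le\kappa\|\xi\|_p$.

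**Lemma.** *Let $p\in\{4,8\}$, and let $\partial_tu=-A_tu+g(t)$ with $g$ continuous and deterministic. Suppose that $u(0)$ is bounded, $[\mathcal Du(0)]_p\le\beta$, and $\|B\,\mathbb Eu(t)\|_p\le\beta$ for all $t\geq0$. Then*

$$[\mathcal Du(t)]_p\le2\beta e^{6\kappa t},\qquad\|Bu(t)\|_p\le7\beta e^{6\kappa t}.\tag{B5}$$

*Proof.* Differentiating the equation gives

$$\partial_t\mathcal Du=-A_t\mathcal Du-B^*\mathrm{diag}(U'''Bu)\,B\,\mathcal D\psi_t.$$

Since $J$ is a contraction, $\phi(t)=[\mathcal Du(t)]_p$ is finite and obeys $\phi(t)\le\beta+\kappa\int_0^t\|Bu\|_p\,dt'$. By (B3), $\|Bu\|_p\le\beta+6\phi$. Gronwall's inequality now gives $\beta+6\phi(t)\le7\beta e^{6\kappa t}$. ∎

### 3. Concentration of the response

Take $u(t)=J(t,0)f_k$. The matrix $\mathbb EJ(t,0)$ commutes with translations, so

$$\mathbb Eu(t)=\mu_k(t)f_k,\qquad|\mu_k(t)|\le e^{-\lambda t}.$$

Also $\|Bf_k\|_8^8=N^{-3}\sum_j|b_j(k)|^8\le N^{-3}$. The Lemma therefore applies with $p=8$ and $\beta=N^{-3/8}$. We use (B3) in the Fourier basis and then sum over $k$:

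$$\mathbb E\sum_{k,k'}|\langle f_{k'},QJ(t,0)f_k\rangle|^8\le(12e^{6\kappa t})^8N^{-2}.$$

The expected largest Fourier entry of $QJ(t,0)$ is thus at most $12N^{-1/4}e^{6\kappa t}$. It is also at most $2e^{-\lambda t}$. Because $\theta(6\kappa+\lambda)=\lambda/2$, the geometric mean of these bounds with weights $\theta$ and $1-\theta$ is at most $12N^{-\theta/4}e^{-\lambda t/2}$. Integration over $t$ yields

$$\mathbb E\max_{k,k'}|\langle f_{k'},(\tau-\mathcal C)f_k\rangle|\le\mathcal E:=24\lambda^{-1}N^{-\theta/4}.\tag{B6}$$

## Appendix C: The product formula

Let $\psi^G$ be an independent centered Gaussian vector with covariance $\mathcal C$. Let $F$ be smooth with bounded first and second derivatives, and put $\psi^{(r)}=\sqrt r\,\psi_0+\sqrt{1-r}\,\psi^G$. Equation (B1) and Gaussian integration by parts give

$$\frac d{dr}\mathbb EF(\psi^{(r)})=\frac12\,\mathbb E\,\mathrm{Tr}\big[(\tau-\mathcal C)\nabla^2F(\psi^{(r)})\big].$$

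We use coordinates in the real orthonormal basis of sines and cosines. Matrix entries in this basis are at most twice the largest entry in the basis $f_k$. By (B6),

$$|\mathbb EF(\psi)-\mathbb EF(\psi^G)|\le\mathcal E\,\sup\sum_{i,l}|\partial_i\partial_lF|.\tag{C1}$$

Omit the modes with $t_k=\infty$; if none remain, there is nothing to prove. Put

$$Y_k=\frac{|\hat\psi(k)|}{\sqrt{s(k)}},\qquad r_k=\sqrt{\frac{t_k}{G(k)}},\qquad\Xi=\max_k(Y_k-r_k).$$

The event in (4) is $\{\Xi\le0\}$. For $\psi^G$ the $Y_k^2$ are independent unit exponentials, so this event has the product probability in (4). By (5) with $\gamma=1/2$, the Gaussian density of $\Xi$ is at most $4\sqrt{\ln N}$.

For $\epsilon>0$ define

$$\Phi=\epsilon\ln{\sum_k}'\exp\Big[\big(\sqrt{Y_k^2+\epsilon^2}-r_k\big)/\epsilon\Big].$$

Then $\Xi\le\Phi\le\Xi+\epsilon\ell$, where $\ell=1+\ln N$. Each function $\sqrt{Y_k^2+\epsilon^2}$ depends on two coordinates. Its first derivatives are at most $\sqrt\Lambda$ and its second derivatives at most $\Lambda/\epsilon$. Derivatives of $\Phi$ are averages over $k$ with normalized positive weights, whence

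$$\sum_i|\partial_i\Phi|\le2\sqrt\Lambda,\qquad\sum_{i,l}|\partial_i\partial_l\Phi|\le C\Lambda/\epsilon.$$

Fix a smooth nonincreasing function $\chi$, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Then

$$\mathbf 1_{\Xi\le-\epsilon(\ell+1)}\le\chi(\Phi/\epsilon+1)\le\mathbf 1_{\Xi\le0}\le\chi(\Phi/\epsilon-\ell)\le\mathbf 1_{\Xi\le\epsilon(\ell+1)}.$$

For both smooth functions here, the sum in (C1) is at most $C\Lambda/\epsilon^2$. The left side of (4) is therefore at most

$$C\big[\Lambda\mathcal E\epsilon^{-2}+\epsilon(\ln N)^{3/2}\big].$$

The choice $\epsilon=(\Lambda\mathcal E)^{1/3}(\ln N)^{-1/2}$ proves Theorem 1. ∎

## Appendix D: The self-energy

### 1. Representation

Let $w=w_{k,v}$ solve the following linear equation in the space of square-integrable random vectors:

$$\partial_tw=-Q(A_tw),\qquad w(0)=B^*Q(a_0e_{k,v}).$$

The solution is centered, so $\partial_t\|w\|_2^2=-2\mathbb E\langle w,A_tw\rangle$. Hence $\|w(t)\|_2\le\Lambda|v|e^{-\lambda t}$. Define

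$$v'^*\Gamma_k(t)v=\mathbb E\langle e_{k,v'},a_tBw_{k,v}(t)\rangle,\qquad\Sigma(k)=\bar a-\int_0^\infty\Gamma_k(t)\,dt,$$

where $\bar a=\mathrm{diag}(\mathbb EU_j'')$. Then $\|\Gamma_k(t)\|\le\Lambda^2e^{-\lambda t}$, which gives the bound on $\|\Sigma\|$.

Write $J(t,0)f_k=\mu_k(t)f_k+\tilde u(t)$ and $b=b(k)$. The centered part starts from zero and obeys

$$\partial_t\tilde u=-Q(A_t\tilde u)-\mu_k(t)\,B^*Q(a_te_{k,b}).$$

We solve this by Duhamel's formula and insert the result in $\dot\mu_k=-\mathbb E\langle f_k,A_t(\mu_kf_k+\tilde u)\rangle$. By stationarity in time,

$$\dot\mu_k(t)=-(1+b^*\bar ab)\,\mu_k(t)+\int_0^tb^*\Gamma_k(t-t')b\;\mu_k(t')\,dt'.$$

Now integrate over $t>0$, using $\mu_k(0)=1$ and $\int_0^\infty\mu_k\,dt=s(k)$. This gives the identity in (6).

For gradient models, let $O$ be a signed permutation of the axes. Its action on $\psi$ preserves $H$, because $V$ is even. It acts on $B\psi$ by a signed permutation of the bonds, which permutes the entries of $a$ and sends $e_{0,v}$ to $e_{0,Ov}$. Thus $\Sigma(0)$ commutes with every $O$ and is a scalar.

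### 2. Continuity

Let $T$ be multiplication by $e^{iq\cdot x}$. It commutes with $a_t$ and $Q$. The operator $B'=T^{-1}BT$ has symbol $b(\cdot+q)$. The vector $w'=T^{-1}w_{k+q,v}$ solves the same problem as $w=w_{k,v}$, with $B'$ in place of $B$, and

$$v'^*\Gamma_{k+q}(t)v=\mathbb E\langle e_{k,v'},a_tB'w'(t)\rangle.$$

The difference $\delta B=B'-B$ has singular values $|b(p+q)-b(p)|$. Its Schatten 4-norm is therefore $N^{1/4}\nu$, where $\nu=\nu(q)$. By (B3) and Hölder's inequality for Schatten norms,

$$\|\delta B\,Q\xi\|_2\le N^{1/4}\nu\,[\mathcal D\xi]_4,\tag{D1}$$

and likewise for $\delta B^*$.

Take $|v|=1$ and put $\Lambda_1=\Lambda+\kappa$. By (B4), $[\mathcal D(a_0e_{k,v})]_4\le\kappa N^{-1/4}$. The Lemma thus applies to $w$, with $g=\mathbb E(A_tw)$, $p=4$ and $\beta=\kappa N^{-1/4}$. Equations (B4), (B5) and (D1) give

$$\|\delta B^*Q(a_0e_{k,v})\|_2\le\kappa\nu,\qquad\|\delta B\,w\|_2\le2\kappa\nu e^{6\kappa t},\qquad\|\delta B^*Q(a_tBw)\|_2\le7\Lambda_1\kappa\nu e^{6\kappa t}.$$

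The centered difference $\delta w=w'-w$ starts from $\delta B^*Q(a_0e_{k,v})$ and satisfies

$$\partial_t\delta w=-Q(A'_t\,\delta w)-Q(B'^*a_t\,\delta B\,w)-\delta B^*Q(a_tBw),$$

where $A'_t=T^{-1}A_tT\ge\lambda$. The first term on the right cannot increase the norm. Therefore

$$\|\delta w(t)\|_2\le\kappa\nu+9\Lambda_1\kappa\nu\int_0^te^{6\kappa t'}dt'\le3\Lambda_1\nu e^{6\kappa t}.$$

Since $B'w'-Bw=B'\delta w+\delta B\,w$, we conclude that

$$\|\Gamma_{k+q}(t)-\Gamma_k(t)\|\le\min\big(5\Lambda_1^2\nu e^{6\kappa t},\,2\Lambda^2e^{-\lambda t}\big)\le5\Lambda_1^2\nu^\theta e^{-\lambda t/2}.$$

Integration over $t$ completes the proof of Proposition 2. ∎
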